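\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\RS}{{\sf Reeb}}
\newcommand{\dI}{d_{\rm I}}
\newcommand{\dB}{d_{\rm B}}
\newcommand{\dC}{d_{\rm C}}
\newcommand{\dFD}{d_{\rm FD}}
\newcommand{\dU}{d_{\rm U}}
\newcommand{\Crit}{\mathrm{Crit}}
\newcommand{\im}{\mathrm{im}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{definition}[thm]{Definition}

\title{Optimally Stable Means and Interpolation between Reeb Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

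\maketitle

\begin{abstract}
Several equivalent metrics are available for comparing Reeb graphs, but applications also need to average them and to interpolate between them, in a way that withstands noise. Carri\`ere and Oudot suggested obtaining such operations from curvature bounds on the space of Reeb graphs. We show that there are no such bounds, even after a bi-Lipschitz change of metric, and we determine how stable a mean can be without them. We construct one explicit, parameter-free mean. On graphs whose $k$-th longest feature has length at most $L_k$, its modulus of continuity is $O(\inf_k(L_k+k\e))$. We prove that, for every sequence $(L_k)$ and at every scale $\e$, no continuous mean or interpolation scheme does better by more than an absolute constant. Thus the optimal Lipschitz constant on graphs with $n$ features is $\Theta(n)$, and the optimal H\"older exponent for Reeb graphs of Lipschitz functions on the $d$-cube, $d\geq 2$, is $1/(d+1)$. With a bounded number of features, our mean is estimated from $N$ samples at rate $N^{-1/2}$. It is computable in polynomial time on contour trees and merge trees. The same construction gives an optimal Lipschitz extension theorem, and an optimally stable mean for persistence diagrams.
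\end{abstract}

\section{Introduction}

The Reeb graph~\cite{Reeb46} of a real-valued function records how the connected components of its level sets appear, merge, split and vanish. Reeb graphs and their acyclic variants, contour trees and merge trees, are standard descriptors of shapes and scalar fields. Such data usually come in collections. Given an ensemble of simulations, a population of shapes or a time series, one would like to summarize it by a single graph, or to fill in the graphs between two observations.

The comparison of two Reeb graphs is well understood. The {\em functional distortion distance}~\cite{BGW14}, the {\em interleaving distance}~\cite{dSMP16} and the {\em universal distance}~\cite{BLM21} are stable, and they are equivalent to one another~\cite{BBF22}. They are NP-hard to compute, even on merge trees~\cite{AFNSW18}. Carri\`ere and Oudot~\cite{CO17} proved that the {\em bottleneck distance} is locally equivalent to them, and they proposed to study the resulting length space with interpolation in mind. They asked whether its curvature is bounded from above or from below, because such a bound would provide well-behaved barycenters together with ways to approximate them.

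Much less is known about averaging. Topological descriptors are used for their stability, and an average should inherit it. The usual candidates, Fr\'echet means and midpoints of geodesics, do not: they depend on an optimal matching of features, and they jump when this matching does. This happens already for persistence diagrams~\cite{TMMH14,MTBMMH15}. It has been unclear whether the fault lies with these constructions or with the space itself. To our knowledge, no mean of unlabeled Reeb graphs or merge trees comes with a stability guarantee.

\subparagraph*{Our contributions.}
We determine the best possible stability of a mean, up to an absolute constant. Let $\RS_L$ be the set of Reeb graphs whose $k$-th longest feature (branch or loop) has length at most $L_k$ for every $k$.

In the first part of the paper we construct a map $\beta$ that sends probability measures on Reeb graphs to Reeb graphs, and sends the Dirac mass at $F$ to $F$. For every $L$ and all measures $\mu,\mu'$ on $\RS_L$, it satisfies
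\begin{equation}\label{eq:intro}
\dI(\beta(\mu),\beta(\mu'))\leq C\,\omega_L\big(W_1(\mu,\mu')\big),
\qquad\text{where}\qquad \omega_L(\e)=\inf_{k\geq1}\,(L_k+k\e).
\end{equation}
Here $\dI$ is the interleaving distance, $W_1$ is the associated transport distance, and $C$ is absolute. The two terms of $\omega_L$ reflect the construction: the features from the $k$-th on are erased, at cost $L_k$, and each remaining one costs $\e$. The map $\beta$ does not depend on $L$. It can be estimated from samples with no uniqueness or regularity assumption on $\mu$. It can be computed with polynomially many graph isomorphism tests, hence in polynomial time on trees (Theorem~\ref{th:mean}). We also show that every $1$-Lipschitz map into $\RS_L$, defined on a closed subset of any metric space, extends to the whole space with modulus $C\omega_L$ (Theorem~\ref{th:ext}). Both results hold for persistence diagrams as well.

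In the second part we prove that~(\ref{eq:intro}) is optimal for every $L$ and every $\e$, already for the midpoint of two merge trees (Theorem~\ref{th:lower}). This gives the following picture.
\begin{center}
\begin{tabular}{l|l}
Class of graphs & Best modulus of a mean\\ \hline
at most $n$ features & $\Theta(n\e)$\\
Reeb graphs of $1$-Lipschitz functions on $[0,1]^d$, $d\geq2$ & $\Theta_d(\e^{1/(d+1)})$\\
all merge trees with heights in $[0,1]$ & no uniformly continuous mean
\end{tabular}
\end{center}
The same examples answer the curvature question in a robust form: no length metric equivalent to $\dI$ has curvature bounded above or below on any open set (Corollary~\ref{cor:curv}).

We end with some questions that remain open.

\subparagraph*{Related work.}
Geodesics between merge trees exist~\cite{GMOTWW25}, and they can be measured with the bottleneck distance~\cite{BG25}. Averages of merge trees have been defined from a labeling~\cite{YWMGW20}, from branch decompositions~\cite{PVDT22}, and from an interleaving~\cite{FHM26}. For persistence diagrams, Munch et al.~\cite{MTBMMH15} restore continuity by letting the mean be a probability distribution on diagrams. Bubenik, de Silva and Nanda~\cite{BdSN17} extend Lipschitz families of persistence modules when the interleavings are given and coherent. We are given no labels or matchings, and our output is a single graph.

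Our construction builds on the proof in~\cite{CO17}, where a graph close to a fixed one is simplified and then snapped onto it. We make these two steps depend continuously on the data, at every scale. For the first step we use the truncated smoothing of Chambers, Munch and Ophelders~\cite{CMO21}, whose effect on diagrams is described in~\cite{ACM24}. Collapsing clusters at a cost proportional to their size is a classical device. It appears in the approximation algorithm of~\cite{AFNSW18} and in the Lipschitz extension of Almgren's multiple-valued functions~\cite{DLS11}. Our extension formula is of Whitney type; see~\cite{LS05} for general results of this kind. The degree argument in our lower bound goes back to the work of Aumann and Eckmann on spaces with means~\cite{Eck54}.

\section{Background}\label{sec:back}

We write ``cc'' for ``connected component(s)''. Intervals are compact and nonempty, except when they are bars of a barcode. Given $S\subseteq\R$, we let $S^\e$ be its closed $\e$-offset. The letter $C$ denotes an absolute constant that may change from line to line.

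\subsection{Reeb Graphs and Distances}

A {\em Reeb graph} $F$ is a finite connected multigraph, possibly a single point, with a continuous height function $f$ that is strictly monotone on each edge. Graphs related by a height-preserving homeomorphism are identified, and $\RS$ is the set of Reeb graphs. A {\em contour tree} is a Reeb graph without cycles. A {\em merge tree} is a contour tree with a single local maximum. Given an interval $I$, we let $F(I)$ be the set of cc of $f^{-1}(I)$. An inclusion $I\subseteq I'$ induces a map $F(I)\to F(I')$.

\begin{definition}[\cite{dSMP16}]
An {\em $\e$-interleaving} between $F$ and $G$ consists of maps $F(I)\to G(I^\e)$ and $G(I)\to F(I^\e)$, natural in $I$, whose two composites are the maps induced by $I\subseteq I^{2\e}$. The {\em interleaving distance} $\dI(F,G)$ is the infimum of the $\e$ for which one exists.
\end{definition}

This is a metric on $\RS$, and two functions at uniform distance $\e$ on a common space have $\e$-interleaved Reeb graphs~\cite{dSMP16}. The functional distortion and universal distances satisfy $\dI\leq\dFD\leq\dU\leq5\dI$~\cite{BBF22}. The distance $\dU$ is an infimum of $\|f-g\|_\infty$ over piecewise linear functions on a common polyhedron~\cite{BLM21}. Following the linear homotopy from $f$ to $g$ shows that the intrinsic metric $\hat d_{\rm FD}$ of~\cite{CO17} lies between $\dFD$ and $\dU$. The intrinsic bottleneck distance $\hat d_{\rm B}$ is equivalent to $\hat d_{\rm FD}$~\cite{CO17}. So our results hold for all these metrics, with different constants.

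\subsection{Barcodes}

Consider the functor sending $I$ to the $\Z_2$-vector space with basis $F(I)$. It decomposes uniquely as a finite direct sum indexed by {\em bars}~\cite{CdSM09,BL18}. Each summand has dimension one on the intervals $I=[u,v]$ specified below, with identity maps between them, and it is zero on all others.
\begin{center}
\begin{tabular}{l|l|l}
Type & Bar & The summand is nonzero when\\ \hline
trunk & $[a,b]$ & $I$ meets $[a,b]$\\
downward branch & $[a,b)$ & $v\in[a,b)$\\
upward branch & $(a,b]$ & $u\in(a,b]$\\
loop & $(a,b)$ & $I\subseteq(a,b)$
\end{tabular}
\end{center}
The bars carry the same information as the extended persistence diagram. There is exactly one trunk, namely the range of $f$. The other bars are the {\em features} of $F$. Contour trees are the graphs without loops, and merge trees are those whose features are all downward branches. We let $\Crit(F)$ be the set of endpoints of bars. The table shows that
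\begin{equation}\label{eq:regular}
F([u,v])\to F([u',v'])\ \text{ is bijective if }[u',u]\text{ and }[v,v']\text{ do not meet }\Crit(F).
\end{equation}

The {\em bottleneck distance} $\dB(F,G)$ is the least $\delta$ for which there is a type-preserving partial matching of the bars that pairs the trunks, moves endpoints by at most $\delta$, and leaves unmatched only features of length at most $2\delta$. The stability theorem for block decomposable modules gives the following.

\begin{thm}[\cite{Bj21}, see also~\cite{BL18}]\label{th:stab}
For all Reeb graphs $F$ and $G$, one has $\dB(F,G)\leq2\,\dI(F,G)$.
\end{thm}

\subsection{Profiles}

Let $\ell_1(F)\geq\ell_2(F)\geq\dots$ be the lengths of the features of $F$, padded with zeros. A {\em profile} is a nonincreasing sequence $L=(L_k)_{k\geq1}$ in $[0,\infty]$ that tends to $0$. We set
\[
\RS_L=\{F\ |\ \ell_k(F)\leq L_k\ \text{for all }k\},\qquad
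\omega_L(\e)=\inf_{k\geq1}(L_k+k\e),\qquad
\omega_F(\e)=\min_{k\geq1}(\ell_k(F)+k\e).
\]
For instance, the set $\RS^n$ of graphs with at most $n$ bars corresponds to $L_k=\infty$ for $k<n$ and $L_k=0$ for $k\geq n$. In this case $\omega_L(\e)=n\e$. We use three properties.
\begin{itemize}
\item[(W1)] Each of these functions $\omega$ is continuous, concave and nondecreasing, with $\omega(0)=0$ and $\omega(\e)\geq\e$. In particular $\omega(\e)/\e$ is nonincreasing.
\item[(W2)] $|\omega_F(\e)-\omega_G(\e)|\leq2\,\dB(F,G)$, because each $\ell_k$ satisfies this bound.
\item[(W3)] The trunk and the features longer than $\omega_F(\e)$ number at most $\omega_F(\e)/\e$ in total. Indeed, if $k$ achieves the minimum, then $\ell_k(F)\leq\omega_F(\e)$ and $k\e\leq\omega_F(\e)$.
\end{itemize}

We let $\mathcal P$ be the set of Borel probability measures on $\RS$ that have a finite first moment and are concentrated on $\RS_L$ for some profile $L$. It contains all weighted finite families of graphs. The distance $W_1(\mu,\mu')$ is the infimum of $\E\,\dI(F,F')$ over all couplings $(F,F')$ of $\mu$ and $\mu'$.

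\section{Stable Means}\label{sec:mean}

The goal of this section is the following result.

\begin{thm}\label{th:mean}
There is a map $\beta:\mathcal P\to\RS$ with $\beta(\delta_F)=F$ for all $F$, such that the following holds for every profile $L$ and all $\mu,\mu'\in\mathcal P$ concentrated on $\RS_L$.
\begin{itemize}
\item[(i)] $\beta(\mu)\in\RS_L$. If $\mu$ is concentrated on contour trees (resp.\ merge trees), then $\beta(\mu)$ is a contour tree (resp.\ merge tree).
\item[(ii)] $\dI(\beta(\mu),\beta(\mu'))\leq C\,\omega_L(W_1(\mu,\mu'))$.
\item[(iii)] Let $\mu_N$ be the empirical measure of $N$ independent samples from $\mu$, and assume that $\Delta^2=\iint\dI^2\,d\mu\,d\mu$ is finite. Then
$\E\,\dI(\beta(\mu_N),\beta(\mu))\leq C\,\omega_L(\Delta/\sqrt N)$.
\item[(iv)] If $\mu$ is finitely supported, with rational weights and heights, then $\beta(\mu)$ can be computed in polynomial time given an oracle for graph isomorphism. No oracle is needed for contour trees.
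\end{itemize}
\end{thm}

Taking $\mu'=\delta_F$ in~(ii) shows that $\beta(\mu)$ is close to any $F\in\RS_L$ that is close to the data on average. Taking $\gamma_t(F,G)=\beta((1-t)\delta_F+t\delta_G)$ gives an interpolation scheme. On $\RS^n$ it satisfies
\[
\dI\big(\gamma_t(F,G),\gamma_{t'}(F',G')\big)\leq Cn\,\big((1-t)\,\dI(F,F')+t\,\dI(G,G')+|t-t'|\,\dI(F',G')\big).
\]

\subsection{Proof of Theorem~\ref{th:mean}}

The idea is to avoid choosing any matching. We transform graphs by erasing their short features, then flattening the height function around the remaining critical values. A suitable transformation sends all the graphs of a small cluster to one and the same graph (Proposition~\ref{prop:cluster}). Unlike graphs, these transformations form a convex set, and they can be made to depend on a graph in a Lipschitz way (Lemma~\ref{lem:theta}). So we average the transformations, and we apply the result to any graph that is central for $\mu$.

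\subsubsection{Graph Transformations}

\begin{definition}
Given $r\geq0$, the graph $P_rF$ is obtained from $F$ by identifying two points whenever they have the same height $t$ and lie in the same cc of $f^{-1}([t-r,t+r])$. A map $\phi:\R\to\R$ is {\em admissible} if it is nondecreasing and $1$-Lipschitz, with $\|\id-\phi\|_\infty<\infty$. For such a map, $\phi_*F$ is the Reeb graph of $\phi\circ f$.
\end{definition}

The space $P_rF$ is the image of $F$ in its $r$-smoothing~\cite{dSMP16}, so it belongs to $\RS$. It is a special case of truncated smoothing~\cite{CMO21}. A {\em transformation} is a pair $\Theta=(r,\id-\phi)$ with $r\geq0$ and $\phi$ admissible, and it acts by $\Theta\cdot F=\phi_*P_rF$. We use the norm $\|(r,\psi)\|=|r|+\|\psi\|_\infty$. The transformation $0$ acts trivially.

\begin{lemma}\label{lem:ops}
Naturally in $I$, one has
\begin{equation}\label{eq:ops}
P_rF(I)=\im\big(F(I)\to F(I^r)\big)\qquad\text{and}\qquad\phi_*F(I)=F(\phi^{-1}(I)).
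\end{equation}
The barcode of $P_rF$ is obtained from that of $F$ by moving every open endpoint inward by $r$. The barcode of $\phi_*F$ is obtained by applying $\phi$ to every endpoint. In both cases, bars that become empty are dropped. Moreover, for any two transformations,
\begin{equation}\label{eq:action}
\dI(\Theta\cdot F,\Theta'\cdot F)\leq\|\Theta-\Theta'\|.
\end{equation}
\end{lemma}

\begin{proof}
Two points of $f^{-1}(I)$ that are identified in $P_rF$ are connected in $f^{-1}(I^r)$. Conversely, a path in $f^{-1}(I^r)$ between points of $f^{-1}(I)$ can be taken to make finitely many excursions above or below $I$, and the two ends of each excursion are identified in $P_rF$. This proves the first formula. The second holds because passing to the Reeb graph preserves the cc of preimages of intervals. Both formulas commute with linearization and direct sums, so the barcodes can be read off the table of summands.

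For $r\leq r'$, the first formula gives a surjection $P_rF(I)\to P_{r'}F(I)$ and an inclusion $P_{r'}F(I)\subseteq P_rF(I^{r'-r})$. They yield an $(r'-r)$-interleaving. Since $\phi$ is $1$-Lipschitz, we have $\phi^{-1}(I)^\e\subseteq\phi^{-1}(I^\e)$, so $\phi_*$ preserves $\e$-interleavings. Finally, $\phi_*G$ and $\phi'_*G$ come from two functions on $G$ at distance at most $\|\phi-\phi'\|_\infty$. This proves~(\ref{eq:action}).
\end{proof}

In particular, transformations preserve $\RS_L$, contour trees and merge trees.

\subsubsection{Nearby graphs become equal}

Let $Z$ be a finite union of intervals, and let $\phi_Z(t)=t-|Z\cap(-\infty,t]|$, where $|\cdot|$ is the Lebesgue measure. We write $A\simeq_ZB$ when $(\phi_Z)_*A=(\phi_Z)_*B$. An admissible map $\phi$ that is constant on each cc of $Z$ factors as $\phi'\circ\phi_Z$ with $\phi'$ admissible. For such a map, $A\simeq_ZB$ implies $\phi_*A=\phi_*B$. In particular, the relation $A\simeq_ZB$ persists when $Z$ grows. We write $G\preceq_\e F$ when
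\[
\text{for every }s\geq0,\qquad P_{s+2\e}G\simeq_ZP_sF\quad\text{with}\quad Z=\Crit(P_sF)^{4\e}.
\]

The next statement plays the role of the snapping argument in~\cite{CO17}. It requires no gap between critical values.

\begin{proposition}\label{prop:snap}
If $\e>0$ and $F,G$ are $\e$-interleaved, then $G\preceq_\e F$.
\end{proposition}

\begin{proof}
Fix $s$ and let $E=P_sF$. By~(\ref{eq:ops}), it suffices to find natural bijections $E(I)\to P_{s+2\e}G(I)$ for the intervals $I=[u,v]$ that are preimages under $\phi_Z$. The endpoints of such an interval are not interior to $Z$, so they lie at distance at least $4\e$ from $\Crit(E)$. By~(\ref{eq:regular}), the maps $E(I)\to E(I^\e)\to E(I^{3\e})$ are bijective. Consider the natural map
\[
b:\ E(I^\e)\subseteq F(I^{s+\e})\longrightarrow G(I^{s+2\e})
\]
given by the interleaving. We show that $b$ is a bijection onto $P_{s+2\e}G(I)$.
\begin{itemize}
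\item Composing $b$ with the interleaving map to $F(I^{s+3\e})$ gives $E(I^\e)\to E(I^{3\e})\subseteq F(I^{s+3\e})$, which is injective. So $b$ is injective.
\item The map $G(I)\to G(I^{s+2\e})$ factors as $G(I)\to F(I^\e)\to E(I^\e)\xrightarrow{b}G(I^{s+2\e})$. So the image of $b$ contains $P_{s+2\e}G(I)$.
\item Let $x\in E(I^\e)$. By~(\ref{eq:regular}), $x$ comes from $E([u+\e,v+\e])$, hence from $F([u+\e,v+\e])$. By naturality, $b(x)$ comes from $G([u,v+2\e])$. So the cc $b(x)$ contains a point of height at least $u$. Symmetrically, it contains a point of height at most $v$. Being connected, it meets $g^{-1}(I)$, which means that $b(x)\in P_{s+2\e}G(I)$.\qedhere
\end{itemize}
\end{proof}

To obtain an algorithm, we measure the spread of the data with the auxiliary quantity
\[
\dC(F,G)=\inf\{\e>0\ |\ G\preceq_\e F,\ \ F\preceq_\e G,\ \ \dB(F,G)\leq2\e\}.
\]
For parts (i)--(iii) of the theorem, one could use $\dI$ in its place.

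\begin{lemma}\label{lem:dC}
The function $\dC$ is a pseudo-metric with $\dB/2\leq\dC\leq\dI$. If $\dC(F,G)<\e$, then $G\preceq_\e F$.
\end{lemma}

\begin{proof}
The inequalities follow from Theorem~\ref{th:stab} and Proposition~\ref{prop:snap}. We claim that $H\preceq_\eta G\preceq_\e F$ implies $H\preceq_{\e+\eta}F$. Fix $s$ and let $Z=\Crit(P_sF)^{4\e}$. If $P_{s+2\e}G$ had a critical value $c\notin Z$, then by Lemma~\ref{lem:ops} the graph $(\phi_Z)_*P_{s+2\e}G=(\phi_Z)_*P_sF$ would have the critical value $\phi_Z(c)\notin\phi_Z(Z)$. This is impossible since $\Crit(P_sF)\subseteq Z$. Hence $\Crit(P_{s+2\e}G)^{4\eta}\subseteq Z^{4\eta}$, and so
\[
P_{s+2\e+2\eta}H\simeq_{Z^{4\eta}}P_{s+2\e}G\simeq_{Z^{4\eta}}P_sF.
\]
This proves the claim, which gives the triangle inequality. Since $G\preceq_\eta G$ for every $\eta>0$, it also shows that the relation $G\preceq_\e F$ persists when $\e$ grows.
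\end{proof}

\subsubsection{The transformation attached to a graph}

\begin{definition}\label{def:theta}
Let $F\in\RS$ and $\e>0$. Write $w=\omega_F(\e)$ and $r_{F,\e}=16w$. Give the trunk the weight $\lambda_J=1$, and give each feature $J$ the weight $\lambda_J=\min\{1,\max\{0,|J|/w-1\}\}$. For each bar $J$, each of its two endpoints $e$, and each $j\in\{-1,0,1\}$, place an atom of mass $144\,\e\lambda_J$ at $e+j\,r_{F,\e}-72\e$. Let $\nu$ be the sum of these atoms. We set
\[
\phi_{F,\e}(t)=\sup_{u\leq t}\big(u-\nu((-\infty,u))\big)\qquad\text{and}\qquad\Theta(F,\e)=(r_{F,\e},\ \id-\phi_{F,\e}).
\]
\end{definition}

The function $u\mapsto u-\nu((-\infty,u))$ has slope $1$ and drops right after each atom. So $\phi_{F,\e}$ is nondecreasing and $1$-Lipschitz, and $0\leq\id-\phi_{F,\e}\leq\nu(\R)$. An atom of mass $m$ at $c$ makes $\phi_{F,\e}$ constant on $[c,c+m]$. Therefore, if $e$ is an endpoint of the trunk or of a feature of length at least $2w$, then
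\begin{equation}\label{eq:flat}
\phi_{F,\e}\ \text{is constant on}\ [\,e+j\,r_{F,\e}-72\e,\ e+j\,r_{F,\e}+72\e\,]\quad\text{for }j\in\{-1,0,1\}.
\end{equation}
By (W3), at most $w/\e$ bars have positive weight. So $\nu(\R)\leq864w$, and
\begin{equation}\label{eq:size}
\|\Theta(F,\e)\|\leq880\,\omega_F(\e).
\end{equation}

The reason for working with $\nu$ is that moving all its atoms by $\eta$ changes $\phi_{F,\e}$ by at most $\eta$, however many atoms there are. This is what makes the next estimate sharp.

\begin{lemma}\label{lem:theta}
For $F,F'\in\RS_L$ and $\e/2\leq\e'\leq2\e$, one has
\[
\|\Theta(F,\e)-\Theta(F',\e')\|\leq C\,\frac{\omega_L(\e)}{\e}\,\big(\dC(F,F')+|\e-\e'|\big).
\]
\end{lemma}

\begin{proof}
Let $h=\dC(F,F')+|\e-\e'|$, and use primes for the objects attached to $(F',\e')$. If $h\geq\e/100$, the bound follows from~(\ref{eq:size}). Assume $h<\e/100$. By (W1) and (W2), we have $|w-w'|\leq4wh/\e\leq w/25$. This bounds the first coordinate.

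Match the bars of $F$ and $F'$ optimally. Unmatched features have length at most $4h<\min\{w,w'\}$, so their weight is $0$. The remaining atoms of $\nu$ and $\nu'$ come in pairs. In each pair, the positions differ by at most
\[
\eta=2h+16|w-w'|+72h\leq Cwh/\e.
\]
The weights differ by at most $C(h+|w-w'|)/w\leq Ch/\e$, so the masses differ by at most $Ch$. By (W3), at most $Cw/\e$ pairs carry mass. So the differences of masses sum to some $\tau\leq Cwh/\e$. It follows that $\nu'((-\infty,u-\eta))\leq\nu((-\infty,u))+\tau$ for all $u$, whence $\phi_{F',\e'}\geq\phi_{F,\e}-\eta-\tau$. The same bound holds with the roles exchanged, and $w\leq\omega_L(\e)$.
\end{proof}

\begin{proposition}\label{prop:cluster}
Let $\cS\subseteq\RS$ be nonempty, with $\dC(F,G)<\e$ for all $F,G\in\cS$. Let $\Theta=(r,\id-\phi)$ be a transformation such that:
\begin{itemize}
\item[(a)] $\inf_{F\in\cS}r_{F,\e}\leq r\leq\sup_{F\in\cS}r_{F,\e}$;
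\item[(b)] $\phi$ is constant on every interval on which all the maps $\phi_{F,\e}$, $F\in\cS$, are constant.
\end{itemize}
Then the graph $\Theta\cdot G$ is the same for all $G\in\cS$.
\end{proposition}

\begin{proof}
Let $w=\inf_{F\in\cS}\omega_F(\e)\geq\e$. Any two members of $\cS$ are at bottleneck distance at most $2\e$. So for all $F\in\cS$ we have $\omega_F(\e)\leq w+4\e$ and $|r-r_{F,\e}|\leq64\e$. Fix $F_0\in\cS$ and let $s=r-2\e\geq16w-2\e\geq14\e$.

Let $c\in\Crit(P_sF_0)$. By Lemma~\ref{lem:ops}, $c=e+js$, where $j\in\{-1,0,1\}$ and $e$ is an endpoint of a bar $J$ of $F_0$ that is the trunk or is longer than $s$. Given $F\in\cS$, an optimal matching pairs $J$ with a bar of $F$. This bar is the trunk, or it has length at least
\[
s-4\e\geq16w-6\e\geq2w+8\e\geq2\,\omega_F(\e).
\]
It has an endpoint $e'$ within $2\e$ of $e$, so $|c-(e'+j\,r_{F,\e})|\leq2\e+2\e+64\e=68\e$. By~(\ref{eq:flat}), $\phi_{F,\e}$ is constant on $[c-4\e,c+4\e]$.

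By~(b), $\phi$ is therefore constant on each cc of $\Crit(P_sF_0)^{4\e}$. Every $G\in\cS$ satisfies $G\preceq_\e F_0$, hence $\phi_*P_rG=\phi_*P_sF_0$.
\end{proof}

Apply this to $\cS=\{F,G\}$ and $\Theta=\Theta(F,\e)$, and let $\e$ decrease to $\dC(F,G)$. With~(\ref{eq:action}) and~(\ref{eq:size}), we obtain
\begin{equation}\label{eq:reverse}
\dI(F,G)\leq C\,\omega_F(\dC(F,G)).
\end{equation}
In particular, $\dC(F,G)=0$ implies $F=G$.

\subsubsection{The mean and its stability}

Given $\mu\in\mathcal P$, define
\[
m_\mu(F)=\int\dC(F,G)\,d\mu(G)\qquad\text{and}\qquad\rho_\mu=\int m_\mu\,d\mu.
\]
The function $m_\mu$ is $1$-Lipschitz for $\dC$, and $\dC(F,G)\leq m_\mu(F)+m_\mu(G)$. We call $G$ {\em central} for $\mu$ if $m_\mu(G)\leq4\rho_\mu$.

If $\rho_\mu=0$, then $\mu=\delta_F$ for some $F$, and we set $\beta(\mu)=F$. Otherwise, let
\[
\chi_\mu(F)=\min\{1,\max\{0,3-m_\mu(F)/\rho_\mu\}\},
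\qquad
\Theta_\mu=\frac{\int\chi_\mu(F)\,\Theta(F,9\rho_\mu)\,d\mu(F)}{\int\chi_\mu\,d\mu}.
\]
The denominator is at least $1/2$ by Markov's inequality. We set
\[
\beta(\mu)=\Theta_\mu\cdot G\qquad\text{for any central graph }G.
\]
This does not depend on $G$. Indeed, the central graphs are pairwise within $8\rho_\mu$ in $\dC$, and $\Theta_\mu$ averages transformations attached to central graphs. So Proposition~\ref{prop:cluster} applies with $\e=9\rho_\mu$.

From now on the measures are concentrated on $\RS_L$, and we write $\omega=\omega_L$. The central graphs have positive measure, so~(i) follows from Lemma~\ref{lem:ops}. By~(\ref{eq:action}) and~(\ref{eq:size}),
\begin{equation}\label{eq:near}
\dI(\beta(\mu),G)\leq C\,\omega(\rho_\mu)\qquad\text{for every central graph }G.
\end{equation}

Both (ii) and (iii) follow from one estimate. Given $\mu$ and $\mu'$, write $\rho=\rho_\mu$ and $\rho'=\rho_{\mu'}$, and set
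\begin{align*}
h&=|\rho-\rho'|+\int|m_\mu-m_{\mu'}|\,d\mu',\\
k&=\Big\|\int\chi_\mu\,\Theta(\cdot,9\rho)\,d(\mu'-\mu)\Big\|+\omega(\rho)\,\Big|\int\chi_\mu\,d(\mu'-\mu)\Big|,
\end{align*}
with $k=0$ when $\rho=0$.

\begin{lemma}\label{lem:compare}
One has $\dI(\beta(\mu),\beta(\mu'))\leq C\,(\omega(h)+k)$.
\end{lemma}

\begin{proof}
By Markov's inequality for $\mu'$, some $G'\in\RS_L$ satisfies both $m_{\mu'}(G')\leq2\rho'$ and $|m_\mu(G')-m_{\mu'}(G')|\leq3h$. This graph is central for $\mu'$, and $m_\mu(G')\leq2\rho+5h$.
\begin{itemize}
\item Assume $h\geq\rho/100$, so that $\rho,\rho'\leq Ch$. Choose $G\in\RS_L$ with $m_\mu(G)\leq\rho$. Then $\dC(G,G')\leq m_\mu(G)+m_\mu(G')\leq Ch$. By~(\ref{eq:near}) and~(\ref{eq:reverse}), consecutive graphs in the sequence $\beta(\mu),G,G',\beta(\mu')$ are within $C\omega(h)$ of each other.
\item Assume $h<\rho/100$. Then $G'$ is also central for $\mu$. By~(\ref{eq:action}), it suffices to bound $\|\Theta_\mu-\Theta_{\mu'}\|$. The definition of $\chi_\mu$ gives, pointwise,
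\[
|\chi_\mu-\chi_{\mu'}|\leq C\,\big(|m_\mu-m_{\mu'}|+|\rho-\rho'|\big)/\rho.
\]
On $\RS_L$ we have $\|\Theta(\cdot,9\rho)\|\leq C\omega(\rho)$, and $\|\Theta(\cdot,9\rho)-\Theta(\cdot,9\rho')\|\leq C\omega(\rho)h/\rho$ by Lemma~\ref{lem:theta}. In the numerator of $\Theta_\mu$, first replace the measure $\mu$ by $\mu'$, then replace the integrand by that of $\Theta_{\mu'}$. The total change is at most $k+C\omega(\rho)h/\rho$. Likewise, the denominator changes by at most $k/\omega(\rho)+Ch/\rho$. Both denominators are at least $1/2$ and both numerators have norm at most $C\omega(\rho)$. Hence $\|\Theta_\mu-\Theta_{\mu'}\|\leq C(k+\omega(\rho)h/\rho)$. Finally, $\omega(\rho)h/\rho\leq\omega(h)$ by (W1).\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of (ii)]
Let $W=W_1(\mu,\mu')$. Since $\dC\leq\dI$, we have $|m_\mu-m_{\mu'}|\leq W$ and $|\rho-\rho'|\leq2W$. So $h\leq3W$. Suppose $\rho>0$. On $\RS_L$, the functions $\chi_\mu\Theta(\cdot,9\rho)$ and $\omega(\rho)\chi_\mu$ are bounded by $C\omega(\rho)$, and they are Lipschitz with constant $C\omega(\rho)/\rho$ by Lemma~\ref{lem:theta}. Integrating against couplings gives $k\leq C\omega(\rho)\min\{1,W/\rho\}\leq C\omega(W)$.
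\end{proof}

\begin{proof}[Proof of (iii)]
Let $F_1,\dots,F_N$ be the samples and take $\mu'=\mu_N$. We may assume $\rho>0$. We have
\[
m_{\mu_N}(F_i)-m_\mu(F_i)=\frac1N\sum_{j=1}^N\big(\dC(F_i,F_j)-m_\mu(F_i)\big).
\]
Given $F_i$, the terms with $j\neq i$ are independent and centered, and the remaining term is $-m_\mu(F_i)$. So the left-hand side has second moment at most $\Delta^2/N$. Moreover,
\[
\rho'-\rho=\int(m_{\mu_N}-m_\mu)\,d\mu_N+\int m_\mu\,d(\mu_N-\mu),
\]
and the last term has variance at most $\Delta^2/N$. Hence $\E\,h\leq3\Delta/\sqrt N$. By concavity, $\E\,\omega(h)\leq3\,\omega(\Delta/\sqrt N)$.

The scalar parts of $k$ are deviations of empirical averages of variables bounded by $C\omega(\rho)$. So their expectation is at most $C\omega(\rho)/\sqrt N$. For the remaining part, observe that $t\mapsto\chi_\mu(F)\,(t-\phi_{F,9\rho}(t))$ is continuous and nondecreasing, with values in $[0,M]$ where $M=C\omega(\rho)$. It is thus $M$ times the distribution function of a law on $\R\cup\{+\infty\}$. Draw $U_i$ from the law attached to $F_i$, independently. The $U_i$ are independent and identically distributed. The average of our $N$ distribution functions is the conditional expectation, given the $F_i$, of the empirical distribution function of the $U_i$. By Jensen's inequality and the Dvoretzky--Kiefer--Wolfowitz inequality~\cite{Massart90}, the expected uniform deviation is at most $CM/\sqrt N$. Since $\rho\leq\Delta$, we get $\E\,k\leq C\omega(\Delta)/\sqrt N\leq C\omega(\Delta/\sqrt N)$.
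\end{proof}

\subsubsection{Computation}

\begin{proof}[Proof of (iv)]
Barcodes and bottleneck distances are computable in polynomial time. So are $P_rF$ and, for piecewise linear $\phi$, the graph $\phi_*F$, by~(\ref{eq:ops}). Once the values of $\dC$ on the support of $\mu$ are known, the formulas above give $\Theta_\mu$ explicitly, and its second coordinate is piecewise linear with polynomially many pieces. It remains to compute $\dC(F,G)$.

For fixed $(s,\e)$, testing whether $P_{s+2\e}G\simeq_ZP_sF$ with $Z=\Crit(P_sF)^{4\e}$ is an isomorphism test between two graphs whose vertices are colored by their heights. For trees, this takes polynomial time. The answer depends only on the signs of the affine forms
\[
e-e'+is+j\e,\qquad e,e'\in\Crit(F)\cup\Crit(G),\quad i,j\in\Z,\quad|i|\leq2,\quad|j|\leq8.
\]
Indeed, these signs determine the surviving bars and the cc of $Z$. They determine whether $Z$ contains $\Crit(P_{s+2\e}G)$, which is necessary by the proof of Lemma~\ref{lem:dC}. Through~(\ref{eq:ops}), they also determine the cc of both graphs over each cc of $Z$ and just outside it, with their incidences. When $Z$ contains all the critical values, these are the vertices and edges of the two collapsed graphs.

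The forms define an arrangement of polynomially many lines in the $(s,\e)$-plane. We test one point in each face, of any dimension, with $s\geq0$ and $\e>0$. We do the same with $F$ and $G$ exchanged. The relation $\preceq_\e$ persists when $\e$ grows. So $\dC(F,G)$ is the maximum of $\dB(F,G)/2$ and of the suprema of $\e$ over the faces where a test fails.
\end{proof}

\subsection{Extension of Maps, and Persistence Diagrams}

The same tools interpolate graphs that are indexed by time, by covariates, or by the points of any metric space.

\begin{thm}\label{th:ext}
Let $Y$ be a nonempty closed subset of a metric space $(X,d_X)$. Every $1$-Lipschitz map $y\mapsto F_y$ from $Y$ to $\RS_L$ extends to a map $x\mapsto F_x$ from $X$ to $\RS_L$ such that
\[
\dI(F_x,F_{x'})\leq C\,\omega_L(d_X(x,x'))\qquad\text{for all }x,x'\in X.
\]
In particular, Lipschitz maps into $\RS^n$ extend with a loss of at most $Cn$ in the Lipschitz constant.
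\end{thm}

\begin{proof}
Write $\omega=\omega_L$. Let $x\notin Y$ and $\rho=d_X(x,Y)>0$. Define
\[
A_x(\lambda)=\sup\{\Theta(F_y,9\rho)\ |\ y\in Y,\ d_X(x,y)\leq\lambda\rho\}\quad(\lambda\geq2),
\qquad\Theta_x=\int_2^3A_x(\lambda)\,d\lambda.
\]
Suprema and inequalities are taken in each coordinate, and pointwise in the second one. By~(\ref{eq:size}), $A_x(\lambda)$ takes values between $0$ and $C\omega(\rho)$. The maps $\phi_{F_y,9\rho}$ are uniformly close to the identity, so their infima and the averages of these infima are admissible. Thus $\Theta_x$ is a transformation. It satisfies conditions (a) and (b) of Proposition~\ref{prop:cluster} for $\e=9\rho$ and $\cS_x=\{F_y\ |\ y\in Y,\ d_X(x,y)\leq4\rho\}$. We may therefore set $F_x=\Theta_x\cdot G$ for any $G\in\cS_x$. Note that $\dI(F_x,G)\leq C\omega(\rho)$.

Let $x,x'$ be at distance $h$, with $\rho\geq\rho'=d_X(x',Y)$. We may assume $\rho>0$. Choose $y,y'\in Y$ within $2\rho$ of $x$ and $2\rho'$ of $x'$ respectively. If $h\geq\rho/100$, then consecutive graphs in the sequence $F_x,F_y,F_{y'},F_{x'}$ are within $C\omega(h)$ of each other.

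Assume $h<\rho/100$. Then $F_y\in\cS_x\cap\cS_{x'}$, so it suffices to bound $\|\Theta_x-\Theta_{x'}\|$. Let $\tau=5h/\rho$ and $\lambda\in[2,3]$. The ball of radius $\lambda\rho$ about $x$ lies in the ball of radius $(\lambda+\tau)\rho'$ about $x'$. By Lemma~\ref{lem:theta},
\[
A_x(\lambda)\leq A_{x'}(\lambda+\tau)+C\omega(\rho)h/\rho.
\]
The same holds with $x$ and $x'$ exchanged. Shifting the range of integration by $\tau$ changes the integral by at most $C\tau\omega(\rho)$. Hence $\|\Theta_x-\Theta_{x'}\|\leq C\omega(\rho)h/\rho\leq C\omega(h)$.
\end{proof}

\begin{corollary}\label{cor:dgm}
Theorems~\ref{th:mean} and~\ref{th:ext} hold for persistence diagrams, that is, for finite multisets of bounded bars $[a,b)$ equipped with the bottleneck distance. The mean is then computable in polynomial time.
\end{corollary}

\begin{proof}
Define $P_r$ and $\phi_*$ by their effect on bars, and use $\dB$ in place of both $\dI$ and $\dC$. Then~(\ref{eq:action}) is immediate. The relation $\preceq_\e$ enters the rest of the argument only through Proposition~\ref{prop:cluster}, where $s\geq14\e$. So let $\dB(F,G)<\e$ and $s\geq2\e$, and fix an optimal matching. Every bar of $G$ longer than $s+2\e$ is matched to a bar of $F$ longer than $s$. Every bar $[a,b)$ of $F$ longer than $s$ is matched to some bar $[a',b')$ of $G$. The values $a'$ and $b'-s-2\e$ lie within $4\e$ of $a$ and $b-s$ respectively. So, with $Z=\Crit(P_sF)^{4\e}$, both bars yield $[\phi_Z(a),\phi_Z(b-s))$, possibly empty. Hence $P_{s+2\e}G\simeq_ZP_sF$, and the proofs go through.
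\end{proof}

\section{Optimality and Curvature}\label{sec:lower}

We now show that the modulus $\omega_L$ cannot be improved. The reason is topological: the space of Reeb graphs contains very small loops that can only be contracted by going far away. To build one, place many points on a circle in the persistence diagram, and rotate them by one step.

\begin{thm}\label{th:lower}
Let $L$ be a profile, let $\cT$ be the set of merge trees in $\RS_L$, and let $\e>0$.
\begin{itemize}
\item[(i)] Let $\sigma:\cT\times\cT\to\RS$ be continuous, with $\sigma(F,G)=\sigma(G,F)$ and $\sigma(F,F)=F$. Then there are $F,G\in\cT$ with $\dI(F,G)\leq\e$ and $\dI(\sigma(F,G),F)\geq\omega_L(\e)/320$.
\item[(ii)] Let $\sigma:\cT\times\cT\times[0,1]\to\RS$ be continuous, with $\sigma(F,G,0)=F$ and $\sigma(F,G,1)=G$. Then there are $F,G\in\cT$ and $t\in[0,1]$ with $\dI(F,G)\leq\e$ and $\dI(\sigma(F,G,t),F)\geq\omega_L(\e)/320$.
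\end{itemize}
\end{thm}

Any continuous mean $\beta$ yields a map as in~(i), namely $\sigma(F,G)=\beta(\frac12\delta_F+\frac12\delta_G)$. So Theorem~\ref{th:mean}(ii) is optimal. So is Theorem~\ref{th:ext}, since extending $\delta_F\mapsto F$ to finitely supported measures yields such a mean.

We view a downward branch $[a,b)$ as the point $(a,b)$ of the Euclidean plane. Given $R>0$, an integer $m\geq64$ and $t_0\in\R$, let $p=(t_0+2R,\,t_0+10R)$ and
\[
z_j(\alpha)=(a_j,b_j)=p+R\,\Big(\cos\tfrac{2\pi(j+\alpha)}{m},\ \sin\tfrac{2\pi(j+\alpha)}{m}\Big),\qquad j=1,\dots,m.
\]
As a set, these points depend only on $\alpha\in\R/\Z$. The corresponding bars lie in $[t_0+R,\,t_0+11R]$, and their lengths are between $6R$ and $10R$.

\begin{lemma}\label{lem:loop}
Let $(T_\alpha)_{\alpha\in\R/\Z}$ be Reeb graphs with $\dI(T_\alpha,T_{\alpha'})\leq2\pi R\,|\alpha-\alpha'|/m$. Assume that the downward branches of $T_\alpha$ within distance $3R$ of $p$ are exactly the $z_j(\alpha)$. Let $U$ be the open ball of radius $R/8$ about $T_0$. Then the loop $(T_\alpha)$ is not contractible in $U$. Moreover, no continuous symmetric map $(\R/\Z)^2\to U$ sends $(\alpha,\alpha)$ to $T_\alpha$ for all $\alpha$.
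\end{lemma}

\begin{proof}
Let $F\in U$. By Theorem~\ref{th:stab}, $\dB(F,T_0)<R/4$. An optimal matching therefore moves points by less than $R/2$, and it leaves unmatched only bars shorter than $R/2$. Such bars are farther than $5R$ from $p$. So exactly $m$ downward branches of $F$ are at distance between $R/2$ and $3R/2$ from $p$, and all the others are farther than $5R/2$. Identify the plane with $\mathbb C$, and let
\[
\Phi(F)=\prod_z\frac{z-p}{|z-p|}\in S^1,
\]
where $z$ ranges over these $m$ points. The map $\Phi$ is continuous on $U$, again by Theorem~\ref{th:stab}. We have $\Phi(T_\alpha)=\pm e^{2\pi i\alpha}$, which has degree $1$. This proves the first claim.

For the second, compose a symmetric map with $\Phi$. The result has the same degree on the two factors of the torus. Its degree on the diagonal is their sum, so it is even, and it cannot be $1$.
\end{proof}

The loop has diameter at most $\pi R/m$. So a graph outside $U$ is at distance at least $R/8-\pi R/m\geq R/16$ from every $T_\alpha$.

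\begin{proof}[Proof of Theorem~\ref{th:lower}]
Let $\omega=\omega_L(\e)$ and $m=\lfloor\omega/(2\e)\rfloor$. If $m<64$, then $\omega<128\e$. Take for $F$ and $G$ two segments that differ by a translation of $\e$. In case~(i), $\sigma(F,G)$ is at distance at least $\e/2$ from one of them, and we conclude by symmetry. In case~(ii), take $t=1$.

Assume $m\geq64$, and set $R=\omega/20$ and $t_0=0$. Let $T_\alpha$ consist of the segment $[0,12R]$ with $m$ branches, the $j$-th of which descends from height $b_j$ on the segment to height $a_j$. This is a merge tree whose features are the $z_j(\alpha)$. They have length at most $10R=\omega/2\leq\omega-m\e\leq L_m$, so $T_\alpha\in\cT$.

Let $\eta=2\pi R|\alpha-\alpha'|/m$. The set $T_\alpha([u,v])$ has one element for the segment if $[u,v]$ meets it, and one element for each $j$ with $a_j\leq v<b_j$. Map it to $T_{\alpha'}([u,v]^\eta)$ by sending $j$ to $j$ when this element exists, and everything else to the segment. These maps and their counterparts form an $\eta$-interleaving. So Lemma~\ref{lem:loop} applies, and the loop has diameter at most $\pi R/m\leq\e$.

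In case~(i), the map $(\alpha,\alpha')\mapsto\sigma(T_\alpha,T_{\alpha'})$ must leave $U$. In case~(ii), the contraction $(\alpha,t)\mapsto\sigma(T_\alpha,T_0,t)$ must leave $U$. In both cases we find a value of $\sigma$ at distance at least $R/16=\omega/320$ from $T_\alpha$.
\end{proof}

Taking $R=1/12$ and letting $m$ grow shows that merge trees with heights in $[0,1]$ admit no uniformly continuous mean. The argument only uses barcodes. So it also shows that Corollary~\ref{cor:dgm} is optimal whenever $\omega_L(\e)\geq128\e$.

\begin{corollary}\label{cor:holder}
Let $d\geq2$. On Reeb graphs of $1$-Lipschitz piecewise linear functions on $[0,1]^d$, the mean $\beta$ is H\"older continuous with exponent $1/(d+1)$. No mean on this class has a larger exponent.
\end{corollary}

\begin{proof}
The cube is simply connected, so these graphs have no loops. The downward branches are the finite bars in the $0$-dimensional persistence of the sublevel sets. Consider two such bars of length at least $\ell$, born at local minima $x$ and $y$, where $y$ is the younger. Along the segment from $y$ to $x$, the function stays below $f(y)+|x-y|$. Hence $|x-y|\geq\ell$. The same holds for upward branches. By a packing argument, $\ell_k\leq C_d\,k^{-1/d}$. For this profile, $\omega_L(\e)=O_d(\e^{1/(d+1)})$ when $\e\leq1$.

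Conversely, let $R$ be small and $t_0=0$. Choose $m\geq c_dR^{-d}$ disjoint cubes of side $44R$ in the interior of $[0,1]^d$, where $c_d>0$ depends only on $d$. Define a function that is $0$ outside them. In the $j$-th cube, let it depend on the $\ell_\infty$-distance to the center: moving inward, it rises linearly to $b_j$ at half the radius, then falls linearly to $a_j$. This function is $1$-Lipschitz. Since $d\geq2$, its Reeb graph $T_\alpha$ is a star with center at height $0$, whose $j$-th arm rises to $b_j$ and falls to $a_j$. Its downward branches are the $z_j(\alpha)$. The functions for $\alpha$ and $\alpha'$ differ by at most $2\pi R|\alpha-\alpha'|/m$, so Lemma~\ref{lem:loop} applies. Thus any continuous mean sends some pair at distance $O_d(R^{d+1})$ to a graph at distance at least $R/16$ from both.
\end{proof}

We finally turn to the curvature question of~\cite{CO17}. For $\hat d_{\rm B}$ itself, long segments with two free endpoints already form a piece of the plane $\ell_\infty^2$, which has no curvature bound. One might hope that a better choice of metric would remove the problem. It does not.

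\begin{corollary}\label{cor:curv}
Let $d$ be a length metric on $\RS$ with $\dI/K\leq d\leq K\dI$ for some $K$. Then no nonempty open subset of $(\RS,d)$ has curvature bounded above, or bounded below, in the sense of Alexandrov. Moreover, if $d'$ is a ${\rm CAT}(0)$ metric on $\RS^n$ with $\dI\leq d'\leq K\dI$, then $K\geq n/160$.
\end{corollary}

\begin{proof}
Any nonempty open set contains a graph $F$ with an edge. Fix a height $t_0$ interior to that edge. For fixed $m$ and small $R$, attach the $m$ branches $z_j(\alpha)$ to the edge. As in the proof of Theorem~\ref{th:lower}, the resulting graphs $T_\alpha$ satisfy the hypotheses of Lemma~\ref{lem:loop}. They lie within $O(R)$ of $F$.

Under an upper curvature bound, all sufficiently small balls near $F$ are contractible~\cite{BH99}. The loop lies in the $d$-ball of radius $4KR/m$ about $T_0$, and this ball is contained in $U$ once $m>32K^2$. This contradicts Lemma~\ref{lem:loop}.

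Under a lower curvature bound, take an ultralimit of the pointed spaces $(\RS,d/R,F)$ as $R\to0$. It is a complete geodesic space of nonnegative curvature. By Ohta's theorem~\cite{Ohta09}, it has Markov type $2$. This means that there is a constant $M$ such that $\E\,d(X_k,X_0)^2\leq M^2k\,\E\,d(X_1,X_0)^2$ for all $k$ and every stationary reversible Markov chain $(X_i)$ on a finite subset. Now move the $m$ tips $a_j$ independently, by at most $R/(10m)$. The bottleneck distance between two of the resulting graphs is the $\ell_\infty$-distance between their tips. Their interleaving distance lies between half of this value and this value. So the ultralimit contains a cube of $\ell_\infty^m$ with distortion at most $2K^2$, for every $m$. It therefore contains every finite metric space with this distortion, up to scaling. But the simple random walk on the Hamming cube $\{0,1\}^k$ travels a distance of order $k$ in $k$ steps, which is a contradiction for large $k$.

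For the last claim, apply Theorem~\ref{th:lower}(i) to the midpoint map of $d'$. It gives $K\e/2\geq n\e/320$.
\end{proof}

\section{Discussion}

Curvature bounds cannot supply barycenters of Reeb graphs, and no mean is stable independently of the complexity of the data. For any prescribed decay of the feature lengths, however, stable means exist. One explicit operator achieves the best possible modulus in all cases, and on trees it can be computed efficiently although the distance cannot. Several questions remain.
\begin{itemize}
\item {\bf Can the mean be made sharper on easy inputs?} Our operator is optimal in the worst case. It is not a Fr\'echet mean, its constants are large, and it shifts heights even when there is an obvious matching. By Theorem~\ref{th:ext}, any Lipschitz rule on a closed set of measures can be extended to all of them. An explicit version that averages critical values in the regime of local equivalence of~\cite{CO17} would be useful in practice.
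\item {\bf What happens for Wasserstein distances?} For the $q$-Wasserstein distance between diagrams with $n$ points, our loop has diameter $O(Rn^{1/q-1})$. So every mean has Lipschitz constant $\Omega(n^{1-1/q})$. We do not know whether this is attained. In particular, a dimension-free mean may exist for $q=1$.
\item {\bf Are isomorphism tests necessary?} We use them to decide how much flattening makes general Reeb graphs equal. We do not know whether every stable mean must solve graph isomorphism.
\item {\bf Is there a version with several parameters?} Our flattening maps rely on the total order of $\R$ and on barcodes. Stable means of Reeb spaces or of multiparameter persistence modules would require a substitute for both.
\end{itemize}

\end{document}
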